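# A short proof that sets with lower bounded gaps are determined by their triple correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaming and Kolountzakis proved that an open subset of the line with finite measure and gaps bounded below is determined up to translation, among all measurable sets, by its triple correlation. We give a self-contained proof in two short steps: one application of Fubini's theorem and one comparison of Taylor coefficients. The method also gives a more general theorem in every dimension.

## 1. The theorem and earlier work

The *3-deck*, or triple correlation, of a measurable set $E\subset\mathbb R$ is
$$N_E(x,y)=|E\cap(E-x)\cap(E-y)|,$$
where $|\cdot|$ is Lebesgue measure. We identify sets that differ by a null set. In particular, "bounded" means bounded after removing a null set. An open set has *lower bounded gaps* if, for some $\gamma>0$, any two of its component intervals are at distance at least $\gamma$.

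**Theorem 1** (Jaming and Kolountzakis [JK, §2.5]). *Let $E\subset\mathbb R$ be an open set of finite measure with lower bounded gaps. If $F\subset\mathbb R$ is measurable and $N_F=N_E$ almost everywhere, then $F$ is a translate of $E$.*

This is the principal result of [JK] on its main question, which goes back to Radcliffe and Scott [RS]: does the 3-deck determine a set of finite measure up to translation?

The answer is yes for bounded sets [JK, RT]; see also [YI]. In that case the Fourier transform of the indicator function is entire. Under the hypotheses of Theorem 1 the transform need not be smooth, and it can vanish on an interval, by examples of Kargaev and Volberg discussed in [JK]. Keleti and Kolountzakis [KK] record Theorem 1 and list the general question as open. The only earlier proof of Theorem 1 that I know is the one in [JK].

**What is new.** Section 2 gives a simpler proof of Theorem 1 at full strength, and Section 3 compares it with the original. Section 4 shows that the gap condition can be replaced by a weaker condition, valid in $\mathbb R^d$: some overlap $E\cap(E-x)$ is bounded and has positive measure. An independent appendix gives a short proof of the known cyclic group results from [JK].

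## 2. Proof of Theorem 1

Assume that $E$ is nonempty, since otherwise the identity $\iint N_F=|F|^3$ shows that $F$ is null. The same identity gives $|F|=|E|<\infty$. Translation is continuous in $L^1$, so both decks are continuous and agree everywhere. Call their common value $N$. For a set $S$ of finite measure, write $\widehat S(\xi)=\int_S e^{-i\xi t}\,dt$.

Fix $x\in(0,\gamma)$ smaller than the length of some component of $E$, and put
$$A=E\cap(E-x),\qquad B=F\cap(F-x).$$
Then $|A|=|B|=N(x,0)>0$.

**Step 1: $A$ and $B$ are bounded.** If $t\in A$, the gap condition gives $[t,t+x]\subset E$. Hence $N(x,y)=|A|=|B|$ for $0\le y\le x$, and by Fubini's theorem
$$\int_B \bigl|F\cap[t,t+x]\bigr|\,dt=\int_0^x N(x,y)\,dy=x|B|.$$
The integrand on the left is at most $x$, so it equals $x$ for almost every $t\in B$. But it tends to $0$ as $|t|\to\infty$, because $|F|<\infty$. Thus $B$ is bounded. Taking $F=E$ shows that $A$ is bounded too.

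**Step 2: align $A$ and $B$.** Translate $F$, and with it $B$, so that $A$ and $B$ have the same barycentre. We claim that now $F=E$.

Take the Fourier transform of $N(x,\cdot)$ at $\xi$, and the two-variable Fourier transform of $N$ at $(\xi,\xi)$. Computing each from $E$ and from $F$ gives, for all real $\xi$,
$$\widehat A(-\xi)\,\widehat E(\xi)=\widehat B(-\xi)\,\widehat F(\xi),\tag{1}$$
$$\widehat E(\xi)^2\,\widehat E(-2\xi)=\widehat F(\xi)^2\,\widehat F(-2\xi).\tag{2}$$

By Step 1, $\widehat A$ and $\widehat B$ are entire. Since $A$ and $B$ have the same positive measure and the same barycentre, the quotient $q(\xi)=\widehat A(-\xi)/\widehat B(-\xi)$ is analytic near $0$ and equals $1+O(\xi^2)$. Near $0$ we have $\widehat F=q\widehat E$ by (1), and $\widehat E\ne0$ by continuity. There (2) becomes
$$q(\xi)^2\,q(-2\xi)=1.\tag{3}$$

If $q$ is not identically $1$, write $q(\xi)=1+c\,\xi^m+O(\xi^{m+1})$ with $c\neq0$ and $m\ge2$. The coefficient of $\xi^m$ on the left of (3) is then $\bigl(2+(-2)^m\bigr)c\neq0$, a contradiction.

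So $\widehat A=\widehat B$ near $0$, and hence everywhere. This nonzero entire function has isolated zeros. Cancelling it in (1) gives $\widehat E=\widehat F$ almost everywhere, and therefore $E=F$. ∎

## 3. Comparison and credit

The proof in [JK] has four main stages, none of which is needed in its original form.

| In [JK] | Here |
|---|---|
| Characterize sets with lower bounded gaps, and show that $F$ is again such a set. | One integral shows that $B$ is bounded. No structure of $F$ is needed. |
| Differentiate the deck, using an infinite sum of point masses, and reduce to finite exponential sums over interval endpoints. | Use the slice $N(x,\cdot)$ as it stands. |
| Derive a two-variable functional equation for these sums and continue it analytically. | Use the one-variable identity (3), only near $0$. |
| Solve the resulting character equation away from a discrete set, using earlier lemmas on phase functions. | Compare one Taylor coefficient. |

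The new proof also identifies the translation: it is the difference between the barycentres of $B$ and $A$. The set $E$ itself may have no barycentre, as $E=\bigcup_{k\ge2}(k,k+k^{-2})$ shows.

Two ideas are retained from [JK]. One is that the gap condition is visible in the deck near the origin. The other is to write a partial Fourier transform of the data as $\widehat E$ times an entire function, and finally to cancel that function.

Using Taylor coefficients of $\widehat N$ at the origin is a known technique for compactly supported functions; I recall it from Yellott and Iverson [YI]. Here it is applied to $q$, which is analytic even when $\widehat E$ and $\widehat F$ are not.

## 4. One bounded overlap is enough

Step 2 does not use the gap condition. Replacing Step 1 by a standard moment argument for characteristic functions gives a stronger result.

**Theorem 2.** *Let $E\subset\mathbb R^d$ have finite measure. Suppose that, for some $x$, the set $A=E\cap(E-x)$ is bounded and has positive measure. Then every measurable $F\subset\mathbb R^d$ with $N_F=N_E$ almost everywhere is a translate of $E$.*

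*Proof.* As before, $|F|<\infty$, the decks agree everywhere, $B=F\cap(F-x)$ has measure $|A|$, and (1) and (2) hold. We first show that $B$ is bounded.

The Fourier transform of $N(\cdot,0)$ is $|\widehat E|^2=|\widehat F|^2$, which is nonzero near $0$. Hence (1) gives $|\widehat A|^2=|\widehat B|^2$ near $0$. This says that
$$\iint_{B\times B}P(s-t)\,ds\,dt=\iint_{A\times A}P(s-t)\,ds\,dt$$
whenever $P$ is a linear combination of exponentials $e^{i\xi\cdot u}$ with $\xi$ in a fixed neighbourhood of $0$.

Fix a coordinate $j$ and an integer $m\ge1$. For small $\varepsilon>0$ we may take $P(u)=(\sin(\varepsilon u_j)/\varepsilon)^{2m}$, whose frequencies have length at most $2m\varepsilon$. The right side is then at most $D^{2m}|A|^2$, where $D$ is the diameter of $A$. Letting $\varepsilon\to0$, Fatou's lemma gives
$$\iint_{B\times B}|s_j-t_j|^{2m}\,ds\,dt\le D^{2m}|A|^2.$$
Take $2m$-th roots and let $m\to\infty$. We get $|s_j-t_j|\le D$ for almost every $(s,t)\in B\times B$ and every $j$. By Fubini's theorem, $B$ is bounded.

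Now repeat Step 2, replacing $c\,\xi^m$ by the lowest nonzero homogeneous term of $q-1$. After aligning the barycentres we obtain $\widehat A=\widehat B$. This real-analytic function is nonzero on a dense set, so (1) and continuity give $\widehat E=\widehat F$. ∎

By continuity, $|E\cap(E-x)|>0$ for all small $x$ whenever $0<|E|<\infty$. Theorem 2 therefore covers every bounded measurable set. It also covers **every measurable subset** of a set as in Theorem 1, such as the set obtained by replacing each interval with a Cantor set of positive measure inside it. It does not settle the question for arbitrary sets of finite measure.

## Appendix. Cyclic groups

The paper [JK] also treats $\mathbb Z_n$, with counting measure, for $n=p^a$ and $n=pq$. As noted in [KK], its statement for $pq$ needs the hypothesis that both primes are odd. The corrected proof in [KK], following Grünbaum and Moore [GM], uses Galois conjugation and a theorem of Lenstra on addition–subtraction chains. The doubling relation behind (3) makes Lenstra's theorem unnecessary. I claim no priority for this argument.

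**Theorem 3** ([JK, KK]). *Let $n=p^a$ or $n=pq$, where $p,q$ are distinct odd primes. Subsets $E,F$ of $\mathbb Z_n$ with the same 3-deck are translates of each other.*

*Proof.* We use induction on $n$. The cases $n=1$ and $E=\emptyset$ are trivial. Let $\zeta=e^{-2\pi i/n}$ and $\widehat E(j)=\sum_{t\in E}\zeta^{jt}$. Transforming the decks gives
$$\widehat E(j)\widehat E(k)\widehat E(-j-k)=\widehat F(j)\widehat F(k)\widehat F(-j-k).$$
Taking $j=k=0$, and then $k=0$, shows that $|\widehat E|=|\widehat F|$. On their common support $S$, the quotient $\varphi=\widehat F/\widehat E$ therefore satisfies $\varphi(j+k)=\varphi(j)\varphi(k)$ whenever $j,k,j+k\in S$.

For a unit $u$ modulo $n$, the automorphism $\sigma_u:\zeta\mapsto\zeta^u$ of $\mathbb Q(\zeta)$ sends $\widehat E(1)$ to $\widehat E(u)$, and likewise for $F$. So $S$ contains all units or none.

*Suppose that $S$ contains all units.* Put $z=\varphi(1)$. Then $\sigma_2z=\varphi(2)=z^2$. If $r$ is the order of $2$ modulo $n$, it follows that $z^{2^r}=z$, so $z$ is a root of unity of odd order. The roots of unity in $\mathbb Q(\zeta)$ are the numbers $\pm\zeta^b$, so $z=\zeta^b$ for some $b$. Thus $\varphi(u)=\sigma_uz=\zeta^{bu}$ for every unit $u$. Since $n$ is odd, every residue is a sum of two units, by the Chinese remainder theorem. Hence $\varphi(j)=\zeta^{bj}$ on $S$, and $F=E+b$.

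*Suppose that $S$ contains no unit.* If $n=p^a$, then $S\subset p\mathbb Z_n$, so $E$ has period $n/p$. If $n=pq$, then $S\subset p\mathbb Z_n\cup q\mathbb Z_n$. On $\mathbb Z_p\times\mathbb Z_q$ we can then write $\mathbf 1_E(s,t)=v(s)+w(t)$ with $v,w$ real. One of $v,w$ is constant, since otherwise the sum takes at least three values.

In both cases $E$ has a period $n'$ that properly divides $n$. So does $F$, since $\widehat F$ has the same support as $\widehat E$. Their images in $\mathbb Z_{n'}$ have the same 3-deck, and induction finishes the proof. ∎

## References

[GM] F. A. Grünbaum and C. C. Moore, *The use of higher-order invariants in the determination of generalized Patterson cyclotomic sets*, Acta Cryst. A 51 (1995), 310–323.

[JK] P. Jaming and M. N. Kolountzakis, *Reconstruction of functions from their triple correlations*, New York J. Math. 9 (2003), 149–164; arXiv:math/0207051.

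[KK] T. Keleti and M. N. Kolountzakis, *On the determination of sets by their triple correlation in finite cyclic groups*, arXiv:math/0603415 (2006).

[RS] A. J. Radcliffe and A. D. Scott, *Reconstructing subsets of reals*, Electron. J. Combin. 6 (1999), R20.

[RT] D. Rautenbach and E. Triesch, *A note on the reconstruction of sets of finite measure*, Acta Math. Hungar. 100 (2003), 31–36.

[YI] J. I. Yellott, Jr. and G. J. Iverson, *Uniqueness properties of higher-order autocorrelation functions*, J. Opt. Soc. Am. A 9 (1992), 388–404.
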